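\documentclass[12pt,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Bd}{\overline{B}{}^0}
\newcommand{\Bs}{\overline{B}{}^0_s}
\newcommand{\Bh}{\hat{\cal B}}
\begin{document}

\title{Two-body charmed $B$ meson decays beyond first order in SU(3) breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decays $B\to DP$, $D^*P$ and $DV$ are studied with arbitrary first-order
breaking of flavor SU(3) and with the isoscalar mesons included. Under the OZI
rule, no equality among the thirteen independent $DV$ rates survives such
breaking. Exactly one survives when the relative phase of the $D^0\rho^0$ and
$D^0\omega$ amplitudes is added. We obtain this phase from published data on
$\rho$--$\omega$ interference. It determines the ratio of the exchange and
color-suppressed amplitudes without SU(3):
$E_V/C_V=(-0.057\pm0.023)+i\,(0.04\pm0.08)$. The surviving equality requires a
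double ratio of amplitudes to be one, while the data give $0.79\pm0.08$. The
inconsistency in the $DV$ sector noted by Chiang and Senaha thus persists, at
$2.5\sigma$, in a form that first-order breaking cannot remove. We also predict
the $B_s\to D^{(*)0}\eta^{(\prime)}$ rates with second-order theoretical errors.
\end{abstract}
\maketitle

\section{Introduction}

Strong phases control the size of direct CP violation in hadronic $B$ decays,
and they are hard to calculate. The transitions $b\to c\bar ud$ and
$b\to c\bar us$ allow them to be studied in isolation, because each decay
carries a single CKM factor. Flavor SU(3) symmetry reduces each of the sectors
$DP$, $D^*P$ and $DV$ to three complex amplitudes, where $P$ and $V$ are light
pseudoscalar and vector mesons. The difficulty is that the symmetry is broken at
the 20\% level, well above the experimental errors.

Following Refs.~\cite{CR,CF}, Chiang and Senaha \cite{CS} fitted all three
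sectors with real rescaling factors for the strangeness-changing amplitudes, and
predicted the $B_s$ rates. Two questions remained in the $DV$ sector. The
exchange amplitude was almost unconstrained. In addition,
$\Bd\to D^0\overline K{}^{*0}$ was too large compared with $D^0\rho^0$ and
$D^0\omega$, by $1.7\sigma$, unless the symmetry is broken by at least 17\%.

Later work on all three sectors has modeled the breaking by form factors and
decay constants \cite{FAT}. The general first-order expansion \cite{GHLR,GL} has
been fitted by Davies {\it et al.} \cite{Davies} and by Bhattacharya, Boumris and
London \cite{BBL}, for final states with a pion or a kaon. Amplitude relations in
the symmetry limit are listed in Ref.~\cite{Hilbert}.

In this paper we keep the general expansion and include the isoscalar mesons. We
find all equalities among the $DV$ observables that hold through first order.
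There is only one, and it involves a relative phase that can be read off from
$\rho$--$\omega$ interference. The same phase fixes the exchange amplitude with
no use of SU(3). To our knowledge, this classification and this determination
are new. The underlying tools are known: U-spin sum rules
\cite{GL,GGS}, the cancellation of linear breaking in products of amplitudes
\cite{Gronau}, and $\rho$--$\omega$ interference as a probe of production phases
\cite{GFQ,ET,GOT}.

Section~\ref{sec:decomp} contains the decomposition and the data. In
Section~\ref{sec:phases} we derive the sum rule, show that it is unique, and
treat the three sectors in turn. Section~\ref{sec:summary} summarizes the results
and their limits.

\section{Flavor Amplitude Decomposition and Data \label{sec:decomp}}

We take $\pi^0,\rho^0=(d\bar d-u\bar u)/\sqrt2$ and write
$n\bar n=(u\bar u+d\bar d)/\sqrt2$. The isoscalar states are
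\begin{align}
\eta&=\cos\varphi\;n\bar n-\sin\varphi\;s\bar s, &
\eta'&=\sin\varphi\;n\bar n+\cos\varphi\;s\bar s,\nonumber\\
\omega&=\cos\delta\;n\bar n-\sin\delta\;s\bar s, &
\phi&=\sin\delta\;n\bar n+\cos\delta\;s\bar s,
\label{mix}
\end{align}
with $\varphi=(40\pm1)^\circ$ and $\delta=3.3^\circ$ \cite{FKS,KLOE}. Isospin
breaking is neglected except in $\rho$--$\omega$ mixing. We make the usual
assumption of the SU(3) expansion, that amplitudes for flavor-basis states depend
smoothly on the quark masses. The expansion parameter is
$\epsilon\propto m_s-m_d$.

Three topologies respect the OZI rule: the tree $T$, the color-suppressed
amplitude $C$ and the exchange amplitude $E$. We give each two labels
$i,j\in\{d,s\}$. The first is the quark $q$ in $b\to c\bar uq$. The second is the
spectator for $T$ and $C$, and the pair created from the vacuum for $E$. A second
label $d$ also stands for $u$. The general first-order expansion is \cite{GHLR}
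\begin{equation}
X_{ij}=X+\delta_{is}X_1+\delta_{js}X_2+O(\epsilon^2),\qquad X=T,C,E,
\label{exp}
\end{equation}
with nine arbitrary complex parameters per sector. The schemes of
Ref.~\cite{CS} have $X_2=0$ and real $X_1/X$.

Table~\ref{tab:DV} gives the $DV$ amplitudes for ideal mixing. The rates of
$\Bs\to D^0\rho^0$ and $D^0\omega$ are each half that of mode 11 and are not
counted separately. The nonstrange amplitudes $T_{dd}$, $C_{dd}$ and $E_{dd}$ of
this sector are called $T_P$, $C_V$ and $E_V$ in Ref.~\cite{CS}. Besides the
rates we use one phase,
\begin{equation}
\psi=\arg z,\qquad
z=\frac{{\cal A}(\Bd\to D^0\omega)}{{\cal A}(\Bd\to D^0\rho^0)}
=\frac{C_V+E_V}{C_V-E_V}.
\label{z}
\end{equation}

\begin{table}[t]
\caption{$B\to DV$ amplitudes, with overall signs and CKM factors removed. The
CKM factor is $V_{cb}V_{ud}^*$ for modes 1--7 and $V_{cb}V_{us}^*$ for modes
8--13. Only the data used below are shown. They are from Ref.~\cite{PDG}, except
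for mode 1 \cite{BelleII} and mode 12 \cite{LHCbphi}.}
\label{tab:DV}
\begin{center}
\begin{tabular}{r l c c c}\hline\hline
$n$ & Decay & Amplitude $A_n$ & ${\cal B}$ ($10^{-4}$) & $p^*$ (GeV)\\ \hline
1 & $B^-\to D^0\rho^-$ & $T_{dd}+C_{dd}$ & $93.9\pm5.4$ & 2.237\\
2 & $\Bd\to D^+\rho^-$ & $T_{dd}+E_{dd}$ & $76\pm12$ & 2.235\\
3 & $\Bd\to D^0\rho^0$ & $(C_{dd}-E_{dd})/\sqrt2$ & $3.21\pm0.21$ & 2.237\\
4 & $\Bd\to D^0\omega$ & $(C_{dd}+E_{dd})/\sqrt2$ & $2.54\pm0.16$ & 2.235\\
5 & $\Bd\to D_s^+K^{*-}$ & $E_{ds}$ & $0.35\pm0.10$ & 2.172\\
6 & $\Bs\to D^0K^{*0}$ & $C_{ds}$ & $4.4\pm0.6$ & 2.264\\
7 & $\Bs\to D_s^+\rho^-$ & $T_{ds}$ & & \\ \hline
8 & $B^-\to D^0K^{*-}$ & $T_{sd}+C_{sd}$ & & \\
9 & $\Bd\to D^+K^{*-}$ & $T_{sd}$ & & \\
10 & $\Bd\to D^0\overline K{}^{*0}$ & $C_{sd}$ & $0.45\pm0.06$ & 2.212\\
11 & $\Bs\to D^+\rho^-$ & $E_{sd}$ & & \\
12 & $\Bs\to D^0\phi$ & $C_{ss}$ & $0.230\pm0.025$ & 2.235\\
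13 & $\Bs\to D_s^+K^{*-}$ & $T_{ss}+E_{ss}$ & & \\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[t]
\caption{Data for $\Bd\to D^{(*)0}P$ \cite{PDG}.}
\label{tab:DP}
\begin{center}
\begin{tabular}{c c c c c}\hline\hline
$P$ & ${\cal B}(D^0P)$ ($10^{-4}$) & $p^*$ (GeV) &
${\cal B}(D^{*0}P)$ ($10^{-4}$) & $p^*$ (GeV)\\ \hline
$\pi^0$ & $2.67\pm0.09$ & 2.308 & $2.2\pm0.6$ & 2.256\\
$\eta$ & $2.56\pm0.12$ & 2.274 & $2.3\pm0.6$ & 2.220\\
$\eta'$ & $1.38\pm0.16$ & 2.198 & $1.40\pm0.22$ & 2.141\\
$\overline K{}^0$ & $0.55\pm0.04$ & 2.280 & $0.36\pm0.12$ & 2.227\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The pseudoscalar data are in Table~\ref{tab:DP}. Amplitudes are normalized by
$\Gamma=p^*|{\cal A}|^2/(8\pi m_B^2)$, where $p^*$ is the final-state momentum,
and we define $\Bh={\cal B}/p^*$. The lifetimes are $\tau^+=1.638$ ps and
$\tau^0=1.517$ ps, and $|V_{us}/V_{ud}|=0.231$. No numerical fit is performed.
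All results follow from closed formulas, with experimental errors propagated
linearly and treated as independent.

\section{Sum Rule and Strong Phases \label{sec:phases}}

We first derive a relation that holds in every sector and does not need the OZI
rule. Let $D^0$ stand for $D^0$ or $D^{*0}$. With CKM factors removed, define
\begin{align}
{\cal C}_{dd}&=A(\Bd\to D^0\,d\bar d)-A(\Bd\to D^0\,s\bar s), &
{\cal C}_{sd}&=A(\Bd\to D^0\,s\bar d),\nonumber\\
{\cal C}_{ss}&=A(\Bs\to D^0\,s\bar s)-A(\Bs\to D^0\,d\bar d), &
{\cal C}_{ds}&=A(\Bs\to D^0\,d\bar s).
\label{calC}
\end{align}
These are the amplitudes for a light meson in a U-spin triplet. They reduce to
the $C_{ij}$ when the OZI rule holds.

Vary $\epsilon$ at fixed $m_u$ and $m_d+m_s$. At $\epsilon=0$ the amplitude for
the meson $q_k\bar q_l$, with $k,l\in\{d,s\}$, is a U-spin invariant tensor,
$C\delta_{ik}\delta_{jl}+S\delta_{ij}\delta_{kl}$. The singlet term $S$ cancels in
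Eq.~(\ref{calC}), so the four amplitudes are equal. For $\epsilon\neq0$,
interchanging $d$ and $s$ is equivalent to reversing the sign of $\epsilon$:
\begin{equation}
{\cal C}_{ss}(\epsilon)={\cal C}_{dd}(-\epsilon),\qquad
{\cal C}_{ds}(\epsilon)={\cal C}_{sd}(-\epsilon).
\end{equation}
The following double ratio is therefore even in $\epsilon$, and equal to one at
$\epsilon=0$:
\begin{equation}
Y\equiv\left|\frac{{\cal C}_{dd}\,{\cal C}_{ss}}{{\cal C}_{ds}\,{\cal C}_{sd}}\right|
=1+O(\epsilon^2).
\label{Y}
\end{equation}
This is the multiplicative form of the U-spin sum rule
${\cal C}_{dd}+{\cal C}_{ss}={\cal C}_{ds}+{\cal C}_{sd}+O(\epsilon^2)$, which is
of the type classified in Refs.~\cite{GL,GGS}. In all three schemes of
Ref.~\cite{CS}, $Y=1$ exactly.

The obstacle to using Eq.~(\ref{Y}) is that no single decay measures
${\cal C}_{dd}$. For the amplitudes of Table~\ref{tab:DV}, however,
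$C_{dd}=(A_3+A_4)/\sqrt2$. In the OZI limit $Y$ thus equals the observable $Y_0$
given by
\begin{equation}
Y_0^2=\frac{\Bh_{dd}\,\Bh_{12}}{\Bh_6\,\Bh_{10}},\qquad
\Bh_{dd}=\frac12\Big(\Bh_3+\Bh_4+2\sqrt{\Bh_3\Bh_4}\,\cos\psi\Big).
\label{Y0}
\end{equation}
The CKM factors, lifetimes and $B$ masses cancel, and the exchange amplitude is
removed exactly whatever its size. If $\psi$ is not known, $\cos\psi\le1$ gives
\begin{equation}
\Big(\sqrt{\Bh_3}+\sqrt{\Bh_4}\Big)^2\,\Bh_{12}\;\ge\;
2\,\Bh_6\,\Bh_{10}\,\big[1+O(\epsilon^2)\big].
\label{ineq}
\end{equation}
The bound is attained when $E_V/C_V$ is real and of modulus less than one. It
replaces the bound tested in Ref.~\cite{CS}, which receives corrections of first
order.

We now show that $Y_0=1$ is the only equality of its kind. Suppose that a smooth
function $F$ of the thirteen rates and $\psi$ vanishes up to $O(\epsilon^2)$ for
all values of the parameters in Eq.~(\ref{exp}). Consider a generic
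SU(3)-symmetric point, where none of $E/T$, $C/T$, $E/C$ and $(T+C)/(T+E)$ is
real. The differential of $F$ there can be written with real weights $w_n$ and
$w$ as
\begin{equation}
dF=\sum_n w_n\,d\ln|A_n|+w\,d\psi={\rm Re}\sum_n u_n\,dA_n .
\end{equation}
Here $u_n=w_n/A_n$, except that $u_3=(w_3+iw)/A_3$ and $u_4=(w_4-iw)/A_4$.

The differential must vanish under every complex variation of the nine
parameters, so $\sum_nu_n\,dA_n$ itself must vanish. By Eq.~(\ref{exp}), this
happens if and only if, for each topology, the coefficients of
$(dX_{dd},dX_{ds},dX_{sd},dX_{ss})$ are proportional to $v=(1,-1,-1,1)$. Reading
them from Table~\ref{tab:DV}, we get
\begin{align}
\big(u_1+u_2,\;u_7,\;u_8+u_9,\;u_{13}\big)&=\lambda_T\,v,\nonumber\\
\big(u_2+(u_4-u_3)/\sqrt2,\;u_5,\;u_{11},\;u_{13}\big)&=\lambda_E\,v,\nonumber\\
\big(u_1+(u_3+u_4)/\sqrt2,\;u_6,\;u_8+u_{10},\;u_{12}\big)&=\lambda_C\,v.
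\end{align}
These equations are solved in three steps.
\begin{enumerate}
\item The first line gives $w_7/T=-w_{13}/(T+E)$. Since $E/T$ is not real,
$w_7=w_{13}=0$, and hence $\lambda_T=\lambda_E=0$.
\item It follows that $w_1/(T+C)=-w_2/(T+E)$ and $w_8/(T+C)=-w_9/T$. All four
weights vanish for the same reason. The second line then gives $w_5=w_{11}=0$ and
$u_3=u_4$.
\item The third line gives $\sqrt2\,u_3=-u_6=-u_{10}=u_{12}=w_{12}/C$.
\end{enumerate}
The general solution is therefore
\begin{equation}
w_6=w_{10}=-w_{12},\qquad
w_{3,4}=\frac{w_{12}}2\Big(1\mp{\rm Re}\frac EC\Big),\qquad
w=-\frac{w_{12}}2\,{\rm Im}\frac EC ,
\end{equation}
which is $dF=w_{12}\,d\ln Y_0$. This proves uniqueness at first order.

If $F$ depends on the rates only, then $w=0$, which forces $w_{12}=0$ and $dF=0$.
Near a generic point, first-order breaking can therefore move all thirteen rates
independently. This is in line with the exact fit to the pion and kaon rates
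found in Ref.~\cite{Davies}.

\subsection{$B\to DP$ decays}

No analog of $\psi$ is measured here, and singlet amplitudes may be sizable. We
therefore count $\epsilon$ and the exchange and singlet fractions, $e$ and $s$,
as small quantities of the same order. The amplitudes for the states
$(u\bar u,d\bar d,s\bar s)$ are
\begin{equation}
\Bd:\;\;{\cal C}_{dd}\,(e+s,\;1+s,\;s),\qquad
\Bs:\;\;{\cal C}_{ss}\,(e+s,\;s,\;1+s).
\end{equation}
The first expression defines $e$ and $s$. The second follows from
$d\leftrightarrow s$, up to terms of order $\epsilon e$ and $\epsilon s$.

To first order the moduli of the $\eta^{(\prime)}$ amplitudes and of
$\Bd\to D^0\pi^0$ depend only on the real parts of $e$ and $s$. Let
$a_P=[\Bh(\Bd\to D^0P)]^{1/2}$, and let $c$ be $|{\cal C}_{dd}|$ in the same
units. Inverting Eq.~(\ref{mix}) gives
\begin{gather}
a_n=\cos\varphi\,a_\eta+\sin\varphi\,a_{\eta'},\qquad
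a_s=\cos\varphi\,a_{\eta'}-\sin\varphi\,a_\eta,\nonumber\\
c=\frac{a_\pi+a_n}{\sqrt2}-a_s,\qquad
{\rm Re}\,s=\frac{a_s}{c},\qquad
{\rm Re}\,e=1-\frac{\sqrt2\,a_\pi}{c}.
\end{gather}
We eliminate $|{\cal C}_{ss}|$ with Eq.~(\ref{Y}). Up to second order in the small
quantities,
\begin{align}
\frac{\Bh(\Bs\to D^0\eta)}{\Bh(\Bs\to D^0K^0)}
&=\frac{a_K^2}{c^2}\Big[\sin\varphi\,(1+{\rm Re}\,s)
-\frac{\cos\varphi}{\sqrt2}\,{\rm Re}(e+2s)\Big]^2,\nonumber\\
\frac{\Bh(\Bs\to D^0\eta')}{\Bh(\Bs\to D^0K^0)}
&=\frac{a_K^2}{c^2}\Big[\cos\varphi\,(1+{\rm Re}\,s)
+\frac{\sin\varphi}{\sqrt2}\,{\rm Re}(e+2s)\Big]^2.
\label{eta}
\end{align}

The data give ${\rm Re}\,e=0.14\pm0.02$, ${\rm Re}\,s=-0.042\pm0.025$ and
$a_K^2/c^2=0.077$. The $B_s$ momenta are 2.330, 2.324 and 2.250 GeV for $K^0$,
$\eta$ and $\eta'$. We predict
\begin{equation}
\frac{{\cal B}(\Bs\to D^0\eta)}{{\cal B}(\Bs\to D^0K^0)}=0.026\pm0.002,\qquad
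\frac{{\cal B}(\Bs\to D^0\eta')}{{\cal B}(\Bs\to D^0K^0)}=0.043\pm0.007,
\label{etanum}
\end{equation}
where the errors come from the data and from $\varphi$. The measured
$D^0\overline K{}^0$ rate is untagged and includes a $b\to u\bar cs$ part. The
same fraction enters the untagged $D^0\eta^{(\prime)}$ rates in the symmetry
limit, so Eq.~(\ref{etanum}) refers to untagged rates.

With ${\cal B}(\Bs\to D^0K^0)=(4.3\pm0.9)\times10^{-4}$ \cite{PDG}, the branching
ratios are $(1.1\pm0.3)\times10^{-5}$ and $(1.8\pm0.5)\times10^{-5}$. The central
values of the ratios in Eq.~(\ref{etanum}) are 0.031 and 0.065 in Scheme 3 of
Ref.~\cite{CS}, and 0.024 and 0.036 in Ref.~\cite{FAT}. Those predictions depend
on a model of the first-order breaking, whereas Eq.~(\ref{eta}) does not.

\subsection{$B\to D^*P$ decays}

Equation~(\ref{eta}) applies unchanged. From Table~\ref{tab:DP} we find
\begin{equation}
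\frac{{\cal B}(\Bs\to D^{*0}\eta)}{{\cal B}(\Bs\to D^{*0}K^0)}=0.019\pm0.008,\qquad
\frac{{\cal B}(\Bs\to D^{*0}\eta')}{{\cal B}(\Bs\to D^{*0}K^0)}=0.037\pm0.019 .
\end{equation}
The errors are dominated by the $\Bd\to D^{*0}\overline K{}^0$ and $D^{*0}\eta$
rates.

\subsection{$B\to DV$ decays}

The phase $\psi$ can be measured because both $\rho^0$ and $\omega$ decay to
$\pi^+\pi^-$. We use the standard two-state propagator \cite{GFQ,GO}. Let
$s_V=m_V^2-m_{\pi\pi}^2-im_V\Gamma_V$, let $\Pi$ be the mixing self-energy, and
let the real number $G$ be the ratio of the direct $\omega\pi\pi$ and
$\rho\pi\pi$ couplings. A source that produces $\omega$ and $\rho^0$ in the ratio
$z$ gives the $\pi^+\pi^-$ amplitude
\begin{equation}
{\cal M}\propto(1,\;G)
\begin{pmatrix}s_\rho&-\Pi\\-\Pi&s_\omega\end{pmatrix}^{-1}
\begin{pmatrix}1\\z\end{pmatrix}
=\frac1{s_\rho}\left[1+\frac{\tilde\Pi\,(z+\chi)}{s_\omega-\Pi^2/s_\rho}\right],
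\label{prop}
\end{equation}
where $\tilde\Pi=\Pi+Gs_\rho$ and $\chi=\Pi/s_\rho$. The last denominator is that
of the physical $\omega$, which is produced with relative amplitude $z+\chi$.
Across the narrow peak $\tilde\Pi$ and $\chi$ are constants, and they do not
depend on the source.

LHCb has fitted $B^0\to\overline D{}^0\pi^+\pi^-$ with this line shape
\cite{LHCbpipi}. In the isobar model the phase of the $\omega$ term is
$\theta=(176.8\pm7.8\pm0.6\pm0.5)^\circ$, and the $K$-matrix model gives
$174.8^\circ$. BaBar has fitted $e^+e^-\to\pi^+\pi^-$ with the same form
\cite{BaBar}. Its $\omega$ coefficient is $c_\omega m_\omega^2$, with
$|c_\omega|=1.64\times10^{-3}$ and $\arg c_\omega=(-0.6\pm2.1)^\circ$. LHCb took
its $\rho$ and $\omega$ masses and widths from that fit, so the two phases can be
compared directly. The factor $\tilde\Pi$ cancels:
\begin{equation}
\arg(z+\chi)=\theta-\arg c_\omega+\arg(z_\gamma+\chi).
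\label{calib}
\end{equation}
Here $z_\gamma$ is the production ratio for a photon. The quark charges give
$-1/3$, and we use $-0.30$ from the leptonic widths.

The term $\chi=\tilde\Pi/s_\rho-G$ is small. With
$\tilde\Pi\simeq c_\omega m_\omega^2/z_\gamma$ and
$s_\rho\simeq-im_\rho\Gamma_\rho$, we have ${\rm Im}\,\chi=-0.029$. Its real part
is an ordinary isospin-breaking correction to $|z|$ and is neglected. Then
$\arg(z_\gamma+\chi)=185.5^\circ$, and Eq.~(\ref{calib}) gives
$\arg(z+\chi)=2.9^\circ$. The rates give
$|z+\chi|=(\Bh_4/\Bh_3)^{1/2}=0.89\pm0.04$. Hence $z=0.889+0.074\,i$ and
\begin{equation}
\psi=(5\pm9)^\circ,\qquad
\frac{E_V}{C_V}=\frac{z-1}{z+1}=(-0.057\pm0.023)+i\,(0.04\pm0.08).
\label{EC}
\end{equation}
The error on $\psi$ includes $2^\circ$ for the choice of Dalitz model and an
allowance of $3^\circ$ for the $\omega$ mass scale. It follows that
$|E_V/C_V|<0.2$ at 95\% confidence level (CL).

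Equation~(\ref{EC}) uses only modes 3 and 4, so it is independent of SU(3). A
singlet amplitude $S$ is absorbed in modes 1--4 by $T_P\to T_P-S$,
$C_V\to C_V+S$ and $E_V\to E_V+S$, and Eq.~(\ref{EC}) refers to these shifted
amplitudes.

The tree amplitude follows from the isospin triangle $A_1=A_2+\sqrt2A_3$, also
analyzed in Ref.~\cite{BelleII}. Writing $\alpha=\arg(A_3/A_2)$, we have
\begin{equation}
\cos\alpha=\frac{|A_1|^2-|A_2|^2-2|A_3|^2}{2\sqrt2\,|A_2A_3|}=0.10\pm0.30,
\end{equation}
\begin{equation}
C_V=\frac{z+1}{\sqrt2}A_3,\qquad E_V=\frac{z-1}{\sqrt2}A_3,\qquad T_P=A_2-E_V .
\end{equation}
The two signs of $\alpha$ give
\begin{align}
|C_V/T_P|&=0.28\pm0.02,\qquad \arg(C_V/T_P)=(-81\pm18)^\circ,\qquad\text{or}\nonumber\\
|C_V/T_P|&=0.27\pm0.02,\qquad \arg(C_V/T_P)=(85\pm18)^\circ .
\end{align}
In both cases $|E_V/T_P|<0.06$ at 95\% CL. The SU(3) fit of Ref.~\cite{CS} gave
$|C_V/T_P|=0.27\pm0.02$ and $|E_V/T_P|=0.03^{+0.06}_{-0.03}$ at 68\% CL. We thus
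reach the same precision on $C_V$, and a tighter limit on $E_V$, without assuming
the symmetry.

The symmetry can now be tested in the exchange amplitude. If $E_{dd}=E_{ds}$,
modes 3--5 give $|E_V/C_V|=0.26\pm0.04$ and $\psi=\pm(28\pm4)^\circ$. The positive
solution differs from Eq.~(\ref{EC}) by $2.3\sigma$ and the negative one by more
than $3\sigma$. The same comparison disfavors $|E_V/C_V|\approx0.3$, the value
found in Ref.~\cite{FAT}.

We turn to the sum rule. Equation~(\ref{EC}) gives
$p^*\Bh_{dd}=(5.72\pm0.27)\times10^{-4}$, which is insensitive to the error on
$\psi$. The untagged $D^0\phi$ rate contains a $b\to u\bar cs$ amplitude of
relative size $r$. Compared with the flavor-specific mode 6, it is multiplied by
\cite{DeBruyn}
\begin{equation}
f_u=1+r^2+2\kappa r y_s,\qquad |\kappa|\le|\cos(\gamma-2\beta_s)|<\tfrac12,\qquad
y_s=\frac{\Delta\Gamma_s}{2\Gamma_s}=0.064 .
\end{equation}
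Since $f_u>0.998$ for any $r$, this correction cannot raise $Y_0$ appreciably. We
take $r=0.25\pm0.05$, close to the value in $B^0\to DK^{*0}$ \cite{LHCbr}, so that
$f_u=1.06\pm0.03$. Dividing $\Bh_{12}$ by $f_u$, Table~\ref{tab:DV} gives
$Y_0=0.79\pm0.09$.

The two $B_s$ rates share the normalization
$N={\cal B}(B^0\to\overline D{}^0\pi^+\pi^-)$, which can be cancelled. The LHCb
measurements are \cite{LHCbphi,LHCbKK,LHCbKpi}
\begin{gather}
\frac{{\cal B}_{12}\,{\cal B}(\phi\to K^+K^-)}{{\cal B}(B^0\to\overline D{}^0K^+K^-)}
=0.192\pm0.012,\qquad
\frac{{\cal B}(B^0\to\overline D{}^0K^+K^-)}{N}=0.069\pm0.005,\nonumber\\
\frac{{\cal B}(B_s^0\to\overline D{}^0K^-\pi^+)}{N}=1.18\pm0.13 .
\end{gather}
The $K^*(892)$ fraction of the last mode is $0.286\pm0.013$ \cite{LHCbBs}. With
${\cal B}(\phi\to K^+K^-)=0.491$ and the isospin factor $2/3$ for
$\overline K{}^{*0}\to K^-\pi^+$, we obtain
${\cal B}_{12}/{\cal B}_6=0.0533\pm0.0082$. For mode 10 we average the LHCb value
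$(5.13\pm0.69)\times10^{-5}$ \cite{LHCbBd} with the $B$-factory value
$(4.2\pm0.6)\times10^{-5}$ \cite{CS}, which gives $(4.60\pm0.45)\times10^{-5}$.
The result is
\begin{equation}
Y_0=0.79\pm0.08 .
\label{Ynum}
\end{equation}
Equivalently, the sum rule predicts ${\cal B}_{12}/{\cal B}_6=0.085\pm0.010$,
which is $2.5\sigma$ above the measurement. The discrepancy is in the direction
forbidden by Eq.~(\ref{ineq}), so no other value of $\psi$ can remove it.

In the language of Ref.~\cite{CS}, the breaking factor $\xi_{C_V}$ is now measured
twice:
\begin{equation}
|C_{sd}/C_{dd}|=1.23\pm0.07\quad(\Bd),\qquad
|C_{ss}/C_{ds}|=0.98\pm0.08\quad(\Bs).
\end{equation}
The first value agrees with the bound $\xi_{C_V}\gtrsim1.17$ inferred there. Any
first-order breaking, however, would make the two values equal.

Two effects are missing from $Y_0=1$. The first is OZI violation. Let
$\zeta=A(\Bd\to D^0s\bar s)/A(\Bd\to D^0d\bar d)$. Equation~(\ref{calC}) and its
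$d\leftrightarrow s$ image give $Y=Y_0\,|1-\zeta|^2$, up to products of two of the
small quantities $\zeta$, $\delta$, $\epsilon$ and $E/C$. From Eq.~(\ref{mix}) and
the triangle inequality,
\begin{equation}
|\zeta|\le(t+\sin\delta)\sqrt{\Bh_4/\Bh_{dd}}\simeq0.076,\qquad
t=\left|\frac{A(\Bd\to D^0\phi)}{A(\Bd\to D^0\omega)}\right|=0.056\pm0.009 ,
\end{equation}
where we used ${\cal B}(\Bd\to D^0\phi)=(7.7\pm2.3)\times10^{-7}$ \cite{LHCbphi}.
Mixing alone \cite{GR} predicts $t=\tan\delta=0.058$, so the data are consistent
with $\zeta=0$. They do not exclude a singlet amplitude twice as large as the
mixing term and opposite in sign. That extreme case would raise
Eq.~(\ref{Ynum}) by 16\%, to within about one standard deviation of unity.

The second effect is the $O(\epsilon^2)$ remainder, which symmetry does not bound.
As an indication only, naive factorization makes $Y$ a double ratio of $A_0$ form
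factors. At $q^2=0$, averaging $\rho$ and $\omega$, the central values of
Ref.~\cite{FAT} give 0.94 and those of Ref.~\cite{BSZ} give 1.2. Both lie above
Eq.~(\ref{Ynum}), but their spread shows that the remainder may be sizable.

\section{Conclusions \label{sec:summary}}

We have analyzed two-body charmed $B$ decays without a model for first-order
SU(3) breaking. Under the OZI rule, exactly one equality among the $DV$ rates and
the $D^0\omega$--$D^0\rho^0$ phase survives, and none survives among the rates
alone. The corresponding relation for pseudoscalars predicts the four
$\Bs\to D^{(*)0}\eta^{(\prime)}$ rates up to second-order terms.

The phase follows from existing data on $\rho$--$\omega$ interference. With it,
the amplitudes $T_P$, $C_V$ and $E_V$ are determined without SU(3), up to a
twofold ambiguity. We find $|E_V/C_V|<0.2$ at 95\% CL. The real and imaginary
parts of $E_V/C_V$ are measured, but the ratio is too small for its phase to be
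well constrained. The result inherits the Dalitz models of the experimental
analysis.

The sum rule is violated by $2.5\sigma$, counting experimental errors only. This
is a hint and does not establish a failure of the expansion. If it is confirmed,
it requires second-order breaking or OZI violation of about 20\% in $Y$, since no
first-order effect can account for it. The most useful new measurements would be
${\cal B}(\Bs\to D^0\phi)/{\cal B}(\Bs\to D^0K^{*0})$ from a single data set and
${\cal B}(\Bd\to D^0\overline K{}^{*0})$. The error on $\psi$ is mainly
statistical and comes from 3 fb$^{-1}$ of data, so it can be reduced with samples
already recorded.

\end{document}
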